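\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline{\Pi}}

\title{Hot spots in thin curved strips via cosine series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Krej\v{c}i\v{r}\'{i}k and Tu\v{s}ek on the position of the extremal and stationary points of Neumann eigenfunctions in thin strips on surfaces. The eigenfunctions are obtained from a geometric series in a space of absolutely convergent cosine series. The argument needs no elliptic regularity theory, and it gives $C^2$-convergence with an error linear in the width.
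\end{abstract}

\maketitle

%---------------------%
\section{Introduction}
%---------------------%

\subsection{Motivation I: the hot spots conjecture}
Let $0=\lambda_1<\lambda_2\leq\lambda_3\leq\dots$ be the eigenvalues, listed with multiplicity, of the problem
\[
\left\{
\begin{aligned}
  -\Delta u&=\lambda u &&\text{in } \Omega,\\
  \partial_\nu u&=0 &&\text{on } \partial\Omega,
\end{aligned}
\right.
\]
where $\Omega$ is a bounded Lipschitz domain on a surface. Rauch's hot spots conjecture predicts that an eigenfunction belonging to~$\lambda_2$ takes its extreme values only on~$\partial\Omega$; see~\cite{BB}. It holds for the planar lip domains of~\cite{AB}, but it can fail in the presence of holes~\cite{BW} or of curvature~\cite{F}. Recent preprints establish it for simply connected planar domains with smooth boundary~\cite{OAI} or convex corners~\cite{PGPR}, and for simply connected Lipschitz domains in the Euclidean plane, the hyperbolic plane and, under further hypotheses, the sphere~\cite{DJYZ}.

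These preprints concern the second eigenfunction in constant curvature. For thin strips, Krej\v{c}i\v{r}\'{i}k and Tu\v{s}ek~\cite{KT} had located the extrema of any fixed number of eigenfunctions, on an arbitrary surface. Theirs is the only proof of that result known to us. The aim of this paper is to give a shorter and more elementary one.

\subsection{Strips on surfaces: the location theorem}
We mostly keep the notation of~\cite{KT}. Let $\mathcal{A}$ be a smooth oriented Riemannian surface, $\Gamma:[0,L]\to\mathcal{A}$ a smooth embedded curve of unit speed, and $\mathcal{N}$ a smooth unit normal field along~$\Gamma$. The strip of half-width~$\eps$ is
\[
  \Omega_\eps:=\mathscr{L}_\eps(\Pi),\qquad
  \mathscr{L}_\eps(s,t):=\exp_{\Gamma(s)}\big(\eps t\,\mathcal{N}(s)\big),\qquad
  \Pi:=(0,L)\times(-1,1).
\]
Write $\lambda_n^\eps$ and $u_n^\eps$ for its Neumann eigenvalues and eigenfunctions. All functions in this paper are real. For $n\geq2$, the one-dimensional model is
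\[
  \lambda_n^0:=\Big(\frac{(n-1)\pi}{L}\Big)^2,\qquad
  \psi_n^0(s,t):=\cos\frac{(n-1)\pi s}{L}.
\]
The extrema of $\psi_n^0$ lie on the segments $s=s_m^{(n)}:=mL/(n-1)$, $0\leq m\leq n-1$. For $\delta>0$ and $1\leq m\leq n-2$, put
\[
  S_m^{(n)}(\delta):=\big\{(s,t)\in\Pi:\ |s-s_m^{(n)}|<\delta\big\},
  \qquad
  \tilde S_m^{(n)}:=\overline{S_m^{(n)}(\delta)}.
\]
At the two ends no neighbourhood is taken:
\[
  \tilde S_0^{(n)}:=\{0\}\times[-1,1],\qquad
  \tilde S_{n-1}^{(n)}:=\{L\}\times[-1,1].
\]

\begin{theorem}[{cf.\ \cite[Thm.~1.2]{KT}}]\label{Thm.location}
Let $N\geq2$ and $\delta>0$. There is $\eps_0=\eps_0(\delta,N,\Gamma,\mathcal{A})>0$ such that, whenever $\eps<\eps_0$ and $2\leq n\leq N$, the eigenvalue $\lambda_n^\eps$ is simple and the following holds for a suitable choice of the sign of~$u_n^\eps$.
\begin{enumerate}[(i)]
\item Every point of local, and in particular of global, maximum of $u_n^\eps$ on $\overline{\Omega}_\eps$ lies in a set $\mathscr{L}_\eps(\tilde S_m^{(n)})$ with $m$ even. Every point of local minimum lies in such a set with $m$ odd.
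\item Every stationary point of $u_n^\eps$ lies in one of the sets $\mathscr{L}_\eps(\tilde S_m^{(n)})$, $0\leq m\leq n-1$.
\item If $\delta<L/(n-1)$ and $1\leq m\leq n-2$, then $\mathscr{L}_\eps(S_m^{(n)}(\delta))$ contains no point of local minimum for $m$ even, and no point of local maximum for $m$ odd.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{KT}, assertion~(iii) is stated without a bound on~$\delta$ and proved for $\delta<L/(4(n-1))$. Some bound is necessary. Indeed, in a Euclidean rectangle the eigenfunction is $\psi_n^0$ itself, and for $n\geq4$ and $\delta>L/(n-1)$ the set $S_2^{(n)}(\delta)$ contains its minima on $s=s_1^{(n)}$.
\end{remark}

For $n=2$ only the two ends occur, which gives the hot spots property.

\begin{corollary}
For all small $\eps$, the function $u_2^\eps$ attains its maximum only on one end of the strip and its minimum only on the other.
\end{corollary}

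\subsection{Motivation II: convergence in thin domains}
The convergence of the Neumann spectrum of a thin neighbourhood to the spectrum of its core is classical~\cite{S}. To locate nodal sets, as in~\cite{FK}, or extremal points, one also needs pointwise control of the eigenfunctions. We derive Theorem~\ref{Thm.location} from the following estimate.

\begin{theorem}\label{Thm.convergence}
For each $n\geq2$ there are $C,\eps_1>0$, depending on $n$, $\Gamma$ and~$\mathcal{A}$, with the following property. If $\eps<\eps_1$, then $\lambda_n^\eps$ is simple, the function $\psi_n^\eps:=u_n^\eps\circ\mathscr{L}_\eps$ belongs to $C^2(\cl)$ and has zero normal derivative on each closed side of\/~$\Pi$, and, for a suitable normalisation of~$u_n^\eps$,
\begin{equation}\label{C2}
  \|\psi_n^\eps-\psi_n^0\|_{C^2(\cl)}\leq C\eps .
\end{equation}
\end{theorem}

The corresponding bound in \cite[Sec.~4]{KT} is $C_a\eps^a$ with any $a<1/2$. It is reached through norm-resolvent convergence, successive estimates in $W^{1,2}$, $W^{2,2}$, $W^{3,2}$ and $W^{4,2}$, Sobolev embedding and interpolation. That route also controls H\"older norms of the second derivatives, which we do not study. None of those steps is needed below. Our analytic tools are the min--max principle, Bessel's inequality and the geometric series.

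\subsection{Ideas of the proof}
There are four steps:
\begin{enumerate}[I.]
\item Fermi coordinates; \hfill (Section~\ref{Sec.Fermi})
\item Comparison of operators; \hfill (Section~\ref{Sec.operators})
\item Convergence of eigenfunctions; \hfill (Section~\ref{Sec.efs})
\item Convergence of extremal points. \hfill (Section~\ref{Sec.extrema})
\end{enumerate}

\subsubsection*{Ad Step~I}
As in~\cite{KT}, the Laplacian of the strip is written as an operator~$H_\eps$ on~$\Pi$. It is to be compared with $H_0:=-\partial_s^2-\eps^{-2}\partial_t^2$, whose Neumann eigenfunctions are products of cosines.

\subsubsection*{Ad Step~II}
We measure a function by the sum of the absolute values of its cosine coefficients. The resulting graph norm of~$H_0$ dominates the $C^2$-norm on the closed rectangle, corners included. The main observation is that $H_\eps-H_0$ is of size~$\eps$ relative to this graph norm, although one of its coefficients may be of size~$\eps^{-1}$.

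The spaces themselves are not new. They are versions of the Wiener algebra, and Lemma~\ref{Lem.algebra} is a form of classical facts about it; cf.\ \cite[Sec.~I.6]{K}. Weighted $\ell^1$-spaces of cosine series are used for Neumann problems under the name of spectral Barron spaces~\cite{LLW}, and in computer-assisted proofs, for instance~\cite{BSW}. A regularity theorem in such norms for elliptic equations on~$\mathbb{R}^d$, under a smallness assumption, is given in~\cite{CHYZ}.

\subsubsection*{Ad Step~III}
Adding a rank-one projection makes $H_0-\lambda_n^0$ invertible, a device known as Schmidt's lemma~\cite{VT}. By Step~II, the same projection makes $H_\eps-\lambda_n^\eps$ invertible. Applying the inverse to~$\psi_n^0$ produces the eigenfunction, so its regularity and the bound~\eqref{C2} are obtained together.

\subsubsection*{Ad Step~IV}
What remains is calculus on the lines $t=\mathrm{const}$. Near the ends we use the sign of the second derivative and the boundary condition, following \cite[Sec.~5]{KT}.

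\medskip
From now on $n\geq2$ is fixed and $\eps$ is small. The letter~$C$ denotes positive constants that depend only on $n$, $\Gamma$ and~$\mathcal{A}$. The $C^k$-norm is the largest of the supremum norms of the derivatives of order at most~$k$.

%--------------------------%
\section{Fermi coordinates}\label{Sec.Fermi}
%--------------------------%

For some $r\in(0,1]$, the map $(s,y)\mapsto\exp_{\Gamma(s)}(y\,\mathcal{N}(s))$ is a smooth embedding of $[0,L]\times[-r,r]$. By the Gauss lemma, the metric in these coordinates is $f^2\,\dd s^2+\dd y^2$, where $f$ is smooth and positive and $f(s,0)=1$; see \cite[Chap.~2]{G}. Let $\eps\leq r$ and $f_\eps(s,t):=f(s,\eps t)$. Then $\mathscr{L}_\eps$ identifies $\overline{\Omega}_\eps$ with the rectangle~$\cl$ carrying the metric $f_\eps^2\,\dd s^2+\eps^2\,\dd t^2$. Since $f_\eps(s,t)-1=\eps\int_0^t(\partial_yf)(s,\eps\tau)\,\dd\tau$, we have
\begin{equation}\label{f}
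  \|f_\eps-1\|_{C^3(\cl)}\leq C\eps .
\end{equation}

Up to a common factor~$\eps$, the inner product and the Dirichlet form of the strip become
\[
  \langle w,v\rangle_\eps:=\int_\Pi f_\eps\,wv,\qquad
  h_\eps(w,v):=\int_\Pi\big(f_\eps^{-1}\,\partial_sw\,\partial_sv
  +\eps^{-2}f_\eps\,\partial_tw\,\partial_tv\big).
\]
Thus a Neumann eigenfunction with eigenvalue~$\lambda$ is a non-zero $v\in W^{1,2}(\Pi)$ such that $h_\eps(w,v)=\lambda\langle w,v\rangle_\eps$ for all $w\in W^{1,2}(\Pi)$. Set
\[
  H_\eps:=-f_\eps^{-1}\partial_sf_\eps^{-1}\partial_s
  -\eps^{-2}f_\eps^{-1}\partial_tf_\eps\partial_t .
\]
If $w\in C^2(\cl)$ has zero normal derivative on the four sides, integration by parts gives
\begin{equation}\label{Green}
  \langle H_\eps w,v\rangle_\eps=h_\eps(w,v)
  \qquad\text{for all } v\in W^{1,2}(\Pi).
\end{equation}
Finally,
\begin{equation}\label{difference}
  H_\eps-H_0=a\,\partial_s^2+b\,\partial_s+\eps^{-2}c\,\partial_t
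\end{equation}
with $a:=1-f_\eps^{-2}$, $b:=f_\eps^{-3}\partial_sf_\eps$ and $c:=-f_\eps^{-1}\partial_tf_\eps$. By~\eqref{f},
\begin{equation}\label{abc}
  \|a\|_{C^2(\cl)}+\|b\|_{C^2(\cl)}+\|c\|_{C^2(\cl)}\leq C\eps .
\end{equation}

%--------------------------------%
\section{Comparison of operators}\label{Sec.operators}
%--------------------------------%

For integers $j,k\geq0$, put $p_j:=j\pi/L$, $q_k:=k\pi/2$ and
\[
  e_{jk}(s,t):=\cos(p_js)\cos\big(q_k(t+1)\big),\qquad
  \mu_{jk}:=p_j^2+\eps^{-2}q_k^2 .
\]
The functions $e_{jk}$ form an orthogonal basis of $L^2(\Pi)$, satisfy the Neumann conditions, and obey $H_0e_{jk}=\mu_{jk}e_{jk}$. For $w=\sum w_{jk}e_{jk}\in L^2(\Pi)$, define
\[
  \|w\|_Y:=\sum_{j,k}|w_{jk}|,\qquad
  \|w\|_X:=\sum_{j,k}(1+\mu_{jk})\,|w_{jk}| .
\]
Let $Y$ and $X$ be the Banach spaces of functions for which the respective norms are finite. The series of a function in~$Y$ converges uniformly. As $\eps\leq1$, every derivative of~$e_{jk}$ of order at most two is bounded by $1+\mu_{jk}$. Hence the series of $w\in X$ converges in $C^2(\cl)$, the normal derivative of~$w$ vanishes on each closed side, and
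\begin{equation}\label{embedding}
  \|w\|_{C^2(\cl)}\leq\|w\|_X .
\end{equation}

\begin{lemma}\label{Lem.algebra}
For $g,w\in Y$ we have $\|gw\|_Y\leq\|g\|_Y\|w\|_Y$. Every $g\in C^2(\cl)$ belongs to~$Y$, and
\[
  \|g\|_Y\leq CM(g),\qquad
  M(g):=\max_{\cl}\big(|g|+|\partial_sg|+|\partial_tg|+|\partial_s\partial_tg|\big).
\]
\end{lemma}

\begin{proof}
Since $2\cos\alpha\cos\beta=\cos(\alpha+\beta)+\cos(\alpha-\beta)$, a product of two basis functions is an average of four basis functions. This proves the first claim.

For $j,k\geq1$, one integration by parts in each variable shows that $p_jq_kg_{jk}$ is the Fourier coefficient of $\partial_s\partial_tg$ with respect to $\sin(p_js)\sin(q_k(t+1))$. There are no boundary terms, because the sines vanish at the endpoints. Likewise, $-p_jg_{j0}$ and $-q_kg_{0k}$ are the coefficients of $\partial_sg$ and $\partial_tg$ with respect to $\sin(p_js)$ and $\sin(q_k(t+1))$, while $g_{00}$ is the mean of~$g$. Bessel's inequality therefore gives
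\[
  \sum_{j,k}(1+j)^2(1+k)^2g_{jk}^2\leq CM(g)^2 .
\]
The second claim follows by the Schwarz inequality, as $\sum(1+j)^{-2}(1+k)^{-2}<\infty$.
\end{proof}

\begin{proposition}\label{Prop.comparison}
For all $w\in X$, we have $\|(H_\eps-H_0)w\|_Y\leq C\eps\|w\|_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem.algebra} and~\eqref{abc}, the $Y$-norms of $a$, $b$ and $c$ are at most~$C\eps$. The lemma also gives $\|\sin(p_js)\|_Y\leq Cp_j$ and $\|\sin(q_k(t+1))\|_Y\leq Cq_k$, both bounds being trivial for the index zero. Since
\[
  \partial_s^2e_{jk}=-p_j^2e_{jk},\qquad
  \partial_se_{jk}=-p_j\sin(p_js)\,e_{0k},\qquad
  \partial_te_{jk}=-q_k\sin\big(q_k(t+1)\big)\,e_{j0},
\]
formula~\eqref{difference} and the product inequality yield
\[
  \|(H_\eps-H_0)e_{jk}\|_Y\leq C\eps\,\big(p_j^2+\eps^{-2}q_k^2\big)=C\eps\,\mu_{jk}.
\]
The series of~$w$ may be differentiated twice term by term, so it remains to multiply by $|w_{jk}|$ and sum.
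\end{proof}

%--------------------------------------%
\section{Convergence of eigenfunctions}\label{Sec.efs}
%--------------------------------------%

This section contains the proof of Theorem~\ref{Thm.convergence}. We abbreviate $e:=e_{n-1,0}=\psi_n^0$.

\subsection{The eigenvalue}
Let $\eps\leq L/(2n)$, so that $\mu_{jk}\geq p_n^2$ whenever $k\geq1$. Then the $n$th Neumann eigenvalue of~$H_0$ is $\mu_{n-1,0}=\lambda_n^0$, and every other $\mu_{jk}$ is at distance at least $(\pi/L)^2$ from it. Consequently,
\begin{equation}\label{gap}
  1+\mu_{jk}\leq 1+\lambda_n^0+|\mu_{jk}-\lambda_n^0|
  \leq C\,|\mu_{jk}-\lambda_n^0|
  \qquad\text{for }(j,k)\neq(n-1,0).
\end{equation}
By~\eqref{f}, the Rayleigh quotient $h_\eps(v,v)/\langle v,v\rangle_\eps$ lies between $1-C\eps$ and $1+C\eps$ times that of~$H_0$, for every non-zero $v\in W^{1,2}(\Pi)$. The min--max principle gives
\begin{equation}\label{ev}
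  |\lambda_n^\eps-\lambda_n^0|\leq C\eps .
\end{equation}

\subsection{The eigenfunction}
Let $Pw:=w_{n-1,0}\,e$, and consider the following operators from $X$ to~$Y$:
\[
  A_0:=H_0-\lambda_n^0+P,\qquad A_\eps:=H_\eps-\lambda_n^\eps+P .
\]
The operator $A_0$ fixes~$e$ and multiplies every other $e_{jk}$ by $\mu_{jk}-\lambda_n^0$. By~\eqref{gap}, it is bijective and $\|A_0^{-1}\|_{Y\to X}\leq C$. Proposition~\ref{Prop.comparison} and~\eqref{ev} then show that $B:=A_0^{-1}(A_0-A_\eps)$ has norm at most $C\eps$ on~$X$. So $A_\eps=A_0(I-B)$ is bijective for small~$\eps$, and
\begin{equation}\label{series}
  \psi:=A_\eps^{-1}e=e+Be+B^2e+\cdots
  \qquad\text{satisfies}\qquad
  \|\psi-e\|_X\leq C\eps ,
\end{equation}
because $\|e\|_X=1+\lambda_n^0$ does not depend on~$\eps$.

We claim that $\psi$ spans the eigenspace of~$\lambda_n^\eps$. Let $v\in W^{1,2}(\Pi)$ be any eigenfunction for this eigenvalue. For $w\in X$, identity~\eqref{Green} gives $\langle(H_\eps-\lambda_n^\eps)w,v\rangle_\eps=0$, that is,
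\begin{equation}\label{pairing}
  \langle A_\eps w,v\rangle_\eps=w_{n-1,0}\,\langle e,v\rangle_\eps .
\end{equation}
The range $A_\eps X=Y$ is dense in $L^2(\Pi)$ and $v\neq0$, so $\langle e,v\rangle_\eps\neq0$. Thus the functional $\langle e,\cdot\rangle_\eps$ is injective on the eigenspace, and $\lambda_n^\eps$ is simple.

Next, taking $w=\psi$ in~\eqref{pairing} and dividing by $\langle e,v\rangle_\eps$, we get $\psi_{n-1,0}=1$. Hence $P\psi=e=A_\eps\psi$, which means that $H_\eps\psi=\lambda_n^\eps\psi$. By~\eqref{Green}, $\psi$ is a Neumann eigenfunction, and we may take $\psi_n^\eps=\psi\in X$. Estimate~\eqref{C2} follows from \eqref{series} and~\eqref{embedding}. This proves Theorem~\ref{Thm.convergence}. \qed

%---------------------------------------%
\section{Convergence of extremal points}\label{Sec.extrema}
%---------------------------------------%

\subsection*{Proof of Theorem~\ref{Thm.location}}
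Only finitely many indices are involved, so it suffices to treat a fixed~$n$. Simplicity has been shown already. Since $\mathscr{L}_\eps:\cl\to\overline{\Omega}_\eps$ is a diffeomorphism, we may work with $\psi=\psi_n^\eps$. Write $\ell:=L/(n-1)$, $p:=\pi/\ell$ and $s_m:=m\ell$. Fix $0<\eta\leq\min\{\delta,\ell/3\}$; if $\delta<\ell$, require also $\eta\leq\ell-\delta$.

The function $\psi_n^0=\cos(ps)$ satisfies $|\partial_s\psi_n^0|\geq p\sin(p\eta)>0$ where $|s-s_m|\geq\eta$ for all~$m$, and $(-1)^m\partial_s^2\psi_n^0\leq-p^2/2$ where $|s-s_m|\leq\eta$. For small~$\eps$, estimate~\eqref{C2} therefore implies that, on~$\cl$,
\begin{alignat}{2}
  \partial_s\psi&\neq0 &\qquad&\text{if $|s-s_m|\geq\eta$ for all $m$},\label{first}\\
  (-1)^m\partial_s^2\psi&<0 &&\text{if $|s-s_m|\leq\eta$}.\label{second}
\end{alignat}

Suppose that $\partial_s\psi(s,t)=0$ at a point of~$\cl$. By~\eqref{first}, $|s-s_m|<\eta$ for some~$m$. If $m=0$, then $s=0$, because $\partial_s\psi(\cdot,t)$ vanishes at~$0$ and is strictly monotone on $[0,\eta]$ by~\eqref{second}. In the same way, $m=n-1$ forces $s=L$. In every case $(s,t)\in\tilde S_m^{(n)}$, which proves~(ii).

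Now let $(s,t)$ be a point of local extremum of $\psi$ on~$\cl$. Then $\partial_s\psi(s,t)=0$, by extremality if $0<s<L$ and by the boundary condition otherwise. So the previous paragraph applies. By~\eqref{second}, the function $\psi(\cdot,t)$ has at~$s$ a strict local maximum if $m$ is even, and a strict local minimum if $m$ is odd. Hence local maxima of~$\psi$ occur only for even~$m$, and local minima only for odd~$m$. This proves~(i).

Finally, if $\delta<\ell$, then $\delta+\eta\leq\ell$, so a point of $S_m^{(n)}(\delta)$ can satisfy $|s-s_{m'}|<\eta$ only for $m'=m$. The type of a local extremum in $S_m^{(n)}(\delta)$ is thus determined by the parity of~$m$, which is~(iii). \qed

\begin{remark}
Once the coordinates have been introduced, the geometry enters the proof only through~\eqref{f}. Hence $\eps_0$ can be chosen in terms of $\delta$, $N$, $L$, $r$ and the constant in~\eqref{f}.
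\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
R.~Atar and K.~Burdzy, \emph{On Neumann eigenfunctions in lip domains}, J. Amer. Math. Soc. \textbf{17} (2004), 243--265.

\bibitem{BB}
R.~Ba\~nuelos and K.~Burdzy, \emph{On the ``hot spots'' conjecture of J.~Rauch}, J. Funct. Anal. \textbf{164} (1999), 1--33.

\bibitem{BSW}
M.~Breden, E.~Sander and T.~Wanner, \emph{Validation of symmetry induced bifurcation points in nonlinear diffusion problems}, preprint (2026), arXiv:2609.38629.

\bibitem{BW}
K.~Burdzy and W.~Werner, \emph{A counterexample to the ``hot spots'' conjecture}, Ann. of Math. \textbf{149} (1999), 309--317.

\bibitem{CHYZ}
Z.~Chen, L.~Huang, M.~Yang and S.~Zhou, \emph{Regularity of second-order elliptic PDEs in spectral Barron spaces}, preprint (2026), arXiv:2602.19381.

\bibitem{DJYZ}
H.~Deng, X.~Jiang, X.~Yang and J.~Zou, \emph{Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms}, preprint (2026), arXiv:2611.38451.

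\bibitem{F}
P.~Freitas, \emph{Closed nodal lines and interior hot spots of the second eigenfunction of the Laplacian on surfaces}, Indiana Univ. Math. J. \textbf{51} (2002), 305--316.

\bibitem{FK}
P.~Freitas and D.~Krej\v{c}i\v{r}\'{i}k, \emph{Location of the nodal set for thin curved tubes}, Indiana Univ. Math. J. \textbf{57} (2008), 343--376.

\bibitem{G}
A.~Gray, \emph{Tubes}, Addison-Wesley, 1990.

\bibitem{K}
Y.~Katznelson, \emph{An introduction to harmonic analysis}, 3rd ed., Cambridge University Press, Cambridge, 2004.

\bibitem{KT}
D.~Krej\v{c}i\v{r}\'{i}k and M.~Tu\v{s}ek, \emph{Location of hot spots in thin curved strips}, J. Differential Equations \textbf{266} (2019); arXiv:1709.01279.

\bibitem{LLW}
J.~Lu, Y.~Lu and M.~Wang, \emph{A priori generalization analysis of the deep Ritz method for solving high dimensional elliptic equations} (2021), arXiv:2101.01708.

\bibitem{OAI}
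OpenAI, \emph{Strict hot spots and absence of interior critical points on smooth simply connected planar domains}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{PGPR}
S.~Pineda Montoya, E.~Gallego Gonz\'alez, J.~Porras Barrera and J.~H.~R\'ua Mu\~noz, \emph{First Neumann eigenfunctions on piecewise smooth Jordan domains with convex corners}, preprint (2026), arXiv:2611.26403.

\bibitem{S}
M.~Schatzman, \emph{On the eigenvalues of the Laplace operator on a thin set with Neumann boundary conditions}, Applicable Anal. \textbf{61} (1996), 293--306.

\bibitem{VT}
M.~M.~Vainberg and V.~A.~Trenogin, \emph{Theory of branching of solutions of non-linear equations}, Noordhoff, Leyden, 1974.

\end{thebibliography}

\end{document}
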